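\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zmod}[1]{\Z/{#1}\Z}
\newcommand{\cube}{\operatorname{cube}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The remaining limits for normal covering numbers]{The remaining limits for the normal covering numbers of $S_n$ and $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problem 20.17 of the Kourovka Notebook asks for the upper and lower limits of $\gamma(S_n)/n$ and $\gamma(A_n)/n$ along the even and the odd integers, where $\gamma$ is the normal covering number. Eberhard and Mellon's work left three of these eight limits open. We determine all three: the liminf of $\gamma(A_n)/n$ is $1/6$ for even $n$ and $4/15$ for odd $n$, and the liminf of $\gamma(S_n)/n$ is $1/6$ for odd $n$. The proofs rest on two sharp density bounds, namely $7/15$ for symmetric coprime-sum-free subsets of cyclic groups of odd order, and $2/3$ for symmetric coprime-cube-free subsets of $\{1,\dots,n-1\}$.
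\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite noncyclic group. A family of proper subgroups is a \emph{normal covering} of $G$ if every element of $G$ is conjugate into one of its members. The least size of such a family is the \emph{normal covering number} $\gamma(G)$.

The systematic study of $\gamma(S_n)$ and $\gamma(A_n)$ began with Bubboloni and Praeger~\cite{BP}. Bubboloni, Praeger, and Spiga proved that both grow linearly~\cite{BPS13} and investigated the constants involved~\cite{BPS14,BPS20}. These depend on the small prime factors of $n$, so the ratios $\gamma(S_n)/n$ and $\gamma(A_n)/n$ do not converge. Problem 20.17 of the Kourovka Notebook~\cite{Kou} asks for their limsups and liminfs along the even and the odd integers.

Eberhard and Mellon~\cite{EM} translated this problem into additive combinatorics, and so brought the number of known limits to five. For the other three they obtained
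\begin{gather*}
\liminf_{n~\text{even}} \gamma(A_n)/n \in [1/18,1/6], \qquad
\liminf_{n~\text{odd}} \gamma(S_n)/n \in [1/12,1/6], \\
\liminf_{n~\text{odd}} \gamma(A_n)/n \in [1/6,4/15],
\end{gather*}
and we know of no later improvement. We show that each limit is the right endpoint of its interval. This completes the solution of Problem 20.17.

\begin{theorem}\label{thm:main}
We have
\[
\liminf_{n~\textup{even}} \frac{\gamma(A_n)}{n} = \frac16, \qquad
\liminf_{n~\textup{odd}} \frac{\gamma(S_n)}{n} = \frac16, \qquad
\liminf_{n~\textup{odd}} \frac{\gamma(A_n)}{n} = \frac{4}{15}.
\]
\end{theorem}

The theorem follows from two additive results, both with constants predicted in \cite{EM}. Call $X \subset \Zmod n$ \emph{symmetric} if $X=-X$. By a \emph{coprime solution} we mean a triple $(x,y,z)$ in $\Zmod n$ with $x+y+z=0$ and $\gcd(x,y,z,n)=1$.

\begin{theorem}\label{thm:sum}
For every $\eps>0$ there is $\kappa>0$ such that the following holds for all sufficiently large odd $n$. If $X\subset\Zmod n$ is symmetric and $|X|\ge(7/15+\eps)n$, then $X^3$ contains at least $\kappa n^2$ coprime solutions.
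\end{theorem}

When $15\mid n$, the set of residues divisible by $3$ or $5$ shows that $7/15$ is best possible. The previous bound was $2/3$.

Next, a set $X\subset\{1,\dots,n-1\}$ is \emph{symmetric} if $X=n-X$, and we write
\[
\cube(x,y,z)=\{x,y,z,x+y,x+z,y+z,x+y+z\}.
\]

\begin{theorem}\label{thm:cube}
For every $\eps>0$ there is $\kappa>0$ such that the following holds for all sufficiently large $n$. If $X\subset\{1,\dots,n-1\}$ is symmetric and $|X|\ge(2/3+\eps)n$, then there are at least $\kappa n^3$ triples of integers with $\gcd(x,y,z)=1$ and $\cube(x,y,z)\subset X$.
\end{theorem}

When $3\mid n$, the set of nonmultiples of $3$ shows that $2/3$ is best possible. The previous bound for symmetric coprime-cube-free sets was $5/6$. If all cubes are forbidden, coprime or not, then the bound $2/3$ for symmetric sets is announced in \cite[Remark~5.8]{EM}. For cube-free subsets of cyclic groups the bound $2/3$ is due to Meng~\cite{Meng}, and Ran{\dj}elovi\'c~\cite{Ran} improved it when the order is prime to $3$. Those results do not apply here, since our sets may contain non-coprime cubes and cubes that wrap around modulo $n$. We do not determine the extremal density for each individual $n$, as asked in \cite[Problems~1.2 and~1.3]{EM}, and we do not address the conjecture of Eberhard and Pohoata on nonsymmetric sets (see \cite{Meng}).

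Let us describe the method. To find coprime solutions we pass to residue classes, one prime at a time. At each prime we choose three classes that sum to zero and are not all zero, while keeping the total density above a fixed threshold. Once the small primes are exhausted, a theorem of Green and Ruzsa~\cite{GR} gives more solutions than the large primes can spoil. This proves Theorem~\ref{thm:sum}, apart from a separate analysis at the prime $5$.

For Theorem~\ref{thm:cube}, a solution modulo $m$ in $X\cap(m-X)$ gives a cube whenever $m\in X$. Here we need to find solutions at any density above $1/3$, which is possible only for sets that are far from filling the residue classes. We secure this by induction on the factorization of $m$. If $X$ has few cubes then it must first omit the integers with no small prime factor. These are well distributed in residue classes, which forces $X$ to omit further integers. The process continues until $X$ omits a third of all integers.

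\section{Upper bounds}

The upper bounds we need are known. We recall the coverings because they explain the constants.

\begin{proposition}[{\cite[Proposition~3.1]{BPS14}}]\label{prop:upper1}
Let $G$ be $S_n$ or $A_n$, and let $p<q$ be primes dividing $n$. Then
\[
\gamma(G)\le\frac n2\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1q\Bigr)+2.
\]
\end{proposition}

\begin{proof}
Take the intersections with $G$ of $S_p\wr S_{n/p}$, $S_q\wr S_{n/q}$, and $S_k\times S_{n-k}$ for $k<n/2$ prime to $pq$. Each of these groups contains an odd permutation, so it is enough to check coverage up to $S_n$-conjugacy. A permutation not covered by the wreath products has a cycle of length $x$ with $p\nmid x$ and a cycle of length $y$ with $q\nmid y$. Either one of $x,y$ is prime to $pq$, or the two cycles are distinct and $x+y$ is prime to $pq$.
\end{proof}

\begin{proposition}[{\cite[Proposition~2.5]{EM}}]\label{prop:upper2}
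If $n$ is an odd multiple of $3$ then
\[
\gamma(S_n)\le n/6+\phi(n)/2+\omega(n)+1,
\]
where $\phi$ is Euler's function and $\omega(n)$ counts the prime factors of $n$.
\end{proposition}

Here the covering consists of $A_n$, the groups $S_p\wr S_{n/p}$ for primes $p\mid n$, and the groups $S_k\times S_{n-k}$ with $k<n/2$ either divisible by $3$ or prime to $n$.

\section{Cycle types covered by transitive subgroups}

The reduction to additive combinatorics follows \cite{EM}. A \emph{coprime $k$-composition} of $n$ is a $k$-tuple of positive integers with sum $n$ and greatest common divisor $1$.

\begin{lemma}\label{lem:transitive}
Let $k\in\{3,4\}$. At most $n^{k-2+o(1)}$ coprime $k$-compositions of $n$ occur as cycle types in transitive subgroups of $S_n$ not containing $A_n$.
\end{lemma}

\begin{proof}
For primitive groups and $n>36$, the possible types are listed in \cite[Lemma~3.2]{EM}, which is based on the classification in \cite{GMPS}. The list has $O(\log^2n)$ entries for $k=3$ and $O(n)$ entries for $k=4$.

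Now suppose that a permutation of coprime type $(x_1,\dots,x_k)$ preserves a system of blocks of size $b$, where $1<b<n$. Let $d_1,\dots,d_j$ be the lengths of its orbits on blocks. The cycles lying over the $i$th orbit have lengths divisible by $d_i$ and summing to $bd_i$. If $j=1$ then $n/b$ divides every cycle length, and if $j=k$ then $b$ does. Hence $1<j<k$. Given $b$ and the assignment of cycles to orbits, there are at most $(n/b)^{j-1}b^{k-j}\le n^{k-2}$ types. Finally, $n$ has $n^{o(1)}$ divisors.
\end{proof}

\begin{proposition}\label{prop:reduction}
Put $k=3$ if $G=A_n$ with $n$ odd, and $k=4$ if $G=A_n$ with $n$ even or $G=S_n$ with $n$ odd. There is a symmetric set $X\subset\{1,\dots,n-1\}$ with $|X|\ge n-1-2\gamma(G)$ such that at most $n^{k-2+o(1)}$ coprime $k$-compositions of $n$ have all their nonempty proper subsums in $X$.
\end{proposition}

\begin{proof}
Fix a normal covering of size $\gamma(G)$. For each intransitive member, choose an orbit, of size $j$ say, and delete $j$ and $n-j$ from $\{1,\dots,n-1\}$. Let $X$ be the set that remains. A permutation with $k$ cycles lies in $G$, and it is odd when $G=S_n$. If all nonempty proper subsums of its type lie in $X$, it is therefore covered by a transitive subgroup not containing $A_n$. Apply Lemma~\ref{lem:transitive}.
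\end{proof}

\section{Passing to residue classes}

Call a solution of $i+j+k=0$ in $\Zmod p$ \emph{nontrivial} if it is not $(0,0,0)$. The second part of the following standard lemma is a case of the Kemperman--Scherk inequality.

\begin{lemma}\label{lem:CD}
Let $p$ be prime and let $A,B,C\subset\Zmod p$ be nonempty. If $A\times B\times C$ contains no solution of $i+j+k=0$, then $|A|+|B|+|C|\le p+1$. If it contains no nontrivial solution, then $|A|+|B|+|C|\le p+2$.
\end{lemma}

\begin{proof}
If $A+B\ne\Zmod p$ then $|A+B|\ge|A|+|B|-1$ by the Cauchy--Davenport theorem, while $A+B$ meets $-C$ in no point or in at most one point, respectively. If $A+B=\Zmod p$ then we are in the second case, with $C=\{0\}$ and $A\cap(-B)=\{0\}$, so $|A|+|B|\le p+1$.
\end{proof}

We need a version for densities. Let $a,b,c$ be real functions on $\Zmod p$, with means $\bar a,\bar b,\bar c$. Say that $(i,j,k)$ is \emph{$(s,\tau)$-good} if
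\[
i+j+k=0,\qquad a_i+b_j+c_k>s,\qquad \min(a_i,b_j,c_k)>\tau .
\]
The next lemma is proved by integrating over level sets, in the manner of the usual proof of the one-dimensional Pr\'ekopa--Leindler inequality.

\begin{lemma}\label{lem:step}
Let $p\ge5$ be prime, let $0\le\tau<h$, and let $a,b,c\colon\Zmod p\to[0,h]$ satisfy $\bar a+\bar b+\bar c>s$.
\begin{enumerate}
\item If $\min(\bar a,\bar b,\bar c)>\tau$ and $(p+1)h+(2p-1)\tau\le ps$, then there is an $(s,\tau)$-good triple.
\item Suppose that $p\ge7$ and that two of the three functions are bounded by $\beta$. If
\[
\min(\bar a,\bar b,\bar c)>\tau+\frac{\beta}{p(p-2)}\quad\text{and}\quad(p+2)h+(2p-2)\tau\le ps,
\]
then there is a nontrivial $(s,\tau)$-good triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=1$ in part (1) and $w=2$ in part (2), and suppose that the conclusion fails. Let $u_1,u_2,u_3$ be the positive parts of $a-\tau$, $b-\tau$, $c-\tau$, ordered so that their maxima satisfy $L_1\ge L_2\ge L_3>0$. Let $I_\nu$ be the mean of $u_\nu$, and put $\sigma=s-3\tau$ and $S=L_1+L_2+L_3$. The hypotheses give
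\begin{equation}\label{eq:hyp}
S\ge I_1+I_2+I_3>\sigma\ge(1+w/p)L_1.
\end{equation}
Let $f_\nu(t)$ be the proportion of $\Zmod p$ on which $u_\nu>t$, so that $I_\nu=\int_0^{L_\nu}f_\nu$. By Lemma~\ref{lem:CD},
\begin{equation}\label{eq:level}
f_1(t_1)+f_2(t_2)+f_3(t_3)\le1+w/p
\end{equation}
whenever $0\le t_\nu<L_\nu$ and $t_1+t_2+t_3\ge\sigma$.

\emph{Step 1: Varying all three levels.}
Suppose that $\ell_1\ge\ell_2\ge\ell_3>0$ satisfy
\[
\ell_\nu\le L_\nu,\qquad \ell_1\le\ell_2+\ell_3,\qquad S-\tfrac12(\ell_1+\ell_2+\ell_3)\ge\sigma.
\]
Choose vectors $v_\nu\in\mathbf R^3$ of lengths $\ell_\nu/2$ with sum zero, and let $\theta$ be a uniformly random unit vector. By Archimedes' theorem, $t_\nu=L_\nu-\ell_\nu/2+v_\nu\cdot\theta$ is uniform on $[L_\nu-\ell_\nu,L_\nu]$. Let $F_\nu$ be the mean of $f_\nu$ on this interval. Then \eqref{eq:level} gives $F_1+F_2+F_3\le1+w/p$. Also $I_\nu\le L_\nu-\ell_\nu+\ell_\nu F_\nu$, so
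\begin{equation}\label{eq:mix}
\sigma<I_1+I_2+I_3\le S-(\ell_1+\ell_2+\ell_3)+\ell_1(1+w/p)-(\ell_1-\ell_3)F_3.
\end{equation}

If $S\ge2\sigma$ then $L_2+L_3\ge2\sigma-L_1\ge L_1$, so we may take $\ell_\nu=L_\nu$, and \eqref{eq:mix} contradicts \eqref{eq:hyp}. Thus $\sigma<S<2\sigma$. Choose $\ell\in(0,L_1)$ such that the numbers $\ell_\nu=\min(\ell,L_\nu)$ have sum $2(S-\sigma)$. If $\ell>L_2$ then
\[
\ell_2+\ell_3=\ell+2(\sigma-L_1)\ge\ell(1+2w/p).
\]
In that case \eqref{eq:mix} applies and its right side is at most $\sigma$, which is absurd. Hence $\ell_1=\ell_2=\ell\le L_2$, and \eqref{eq:mix} becomes
\[
\ell_3/2+(\ell-\ell_3)F_3<w\ell/p.
\]
Since $F_3\ge1/p$, this is impossible for $w=1$, which proves (1). For $w=2$ it forces $\ell_3<\ell$, $F_3<2/p$, and $\ell_3<2\ell/(p-2)$. Therefore $\ell_3=L_3$ and
\begin{equation}\label{eq:small}
I_3<2L_3/p,\qquad L_3<2\ell/5,\qquad L_1+L_2-\sigma=\ell-L_3/2.
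\end{equation}

\emph{Step 2: Fixing the third level.}
For $0\le t<L_3$ put $\lambda=\min(L_1+L_2+t-\sigma,\,L_2)>0$. Integrating \eqref{eq:level} along $(t_1,t_2,t_3)=(L_1-x,\,L_2-\lambda+x,\,t)$ for $0<x<\lambda$ gives
\begin{equation}\label{eq:fixed}
I_1+I_2\le L_1+L_2-\lambda-\lambda(f_3(t)-2/p).
\end{equation}
If $t\le L_3/2$ then $\lambda=\ell+t-L_3/2>2L_3$ by \eqref{eq:small}, and \eqref{eq:fixed} yields
\[
I_3>t+\lambda(f_3(t)-2/p).
\]
Taking $t=0$ and using $I_3<2L_3/p$, we see that $u_3$ vanishes outside two points. Let its values there be $L_3$ and $L'$. Taking $t=I_3$ gives $f_3(I_3)<2/p$, so $L'\le I_3$. Since $pI_3=L_3+L'$, it follows that $L_3\ge(p-1)I_3$.

Finally let $t\to L_3$ in \eqref{eq:fixed}, using $f_3(t)\ge1/p$. We obtain
\[
I_1+I_2\le L_1+L_2-\lambda+\lambda/p,\qquad\lambda=\min(S-\sigma,L_2).
\]
If $\lambda=L_2$ then $I_1+I_2+I_3\le L_1+(L_2+2L_3)/p\le(1+2/p)L_1$, contrary to \eqref{eq:hyp}. So $\lambda=S-\sigma$, and then
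\[
(p-2)I_3\le L_3-I_3<\lambda/p\le L_2/p\le\beta/p.
\]
This contradicts the lower bound on the means.
\end{proof}

Each use of Lemma~\ref{lem:step}(2) lowers the threshold $\tau$ slightly. To keep track of this, define
\[
T(x)=\sum_{r>x,\ \gcd(r,6)=1}\frac1{r(r-2)}\qquad(x\ge5),
\]
where $r$ runs over integers. The terms $r=6k\pm1$ together contribute
\[
\frac{2}{(6k-3)(6k+1)}<\frac13\Bigl(\frac1{6k-4}-\frac1{6k+2}\Bigr),
\]
so $T(6k+1)<1/(3(6k+2))$. In the other direction, $T(x)\ge\sum_{j\ge1}(x+4j)^{-2}$. It follows that, for primes $p>p'\ge5$,
\begin{equation}\label{eq:T}
\begin{gathered}
T(5)<\frac1{14},\qquad T(7)<\frac1{24},\qquad T(p)<\frac1{3(p-1)},\\
T(p')\ge T(p)+\frac1{p(p-2)},\qquad T(x)\ge\frac1{4(x+4)}.
\end{gathered}
\end{equation}

For the large primes we use the following extension of Pollard's theorem.

\begin{theorem}[Green--Ruzsa {\cite[Section~6]{GR}}]\label{thm:GR}
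Let $A,B\subset\Zmod N$, let $q$ be the least prime factor of $N>1$, and let $r(x)$ be the number of representations of $x$ as a sum from $A\times B$. For every positive integer $t\le\min(|A|,|B|)$,
\[
\sum_x\min(t,r(x))\ge t\min(N,\,|A|+|B|-N/q-t).
\]
\end{theorem}

Let $D\mid n$. A triple of residue classes modulo $D$ is \emph{admissible} if its sum is zero and no prime factor of $D$ divides all three classes. The \emph{density} of a set in a class is the proportion of that class, inside $\Zmod n$, which it occupies.

\begin{lemma}\label{lem:count}
Let $0<\eta\le1/2$ and let $P$ be sufficiently large in terms of $\eta$. Let $n=MN$, where every prime $p\le P$ dividing $n$ divides $M$, and $N$ is sufficiently large in terms of $P$. Let $q$ be the least prime factor of $N$. Suppose that $A,B,C\subset\Zmod n$ lie in an admissible triple of classes modulo $M$, with densities each at least $1/(10P)$ and summing to at least $1+1/q+\eta$. Then $A\times B\times C$ contains at least $\eta N^2/(60P)$ coprime solutions.
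\end{lemma}

\begin{proof}
We may assume that $C$ is the largest set, so $|C|>N/3$. Translating by representatives with sum zero, identify each class with $\Zmod N$. Apply Theorem~\ref{thm:GR} with $t=\lfloor N/(10P)\rfloor$ and discard the $N-|C|$ terms with $-x\notin C$. The number of solutions of $x+y+z=0$ is then at least
\[
t\min(|C|,\,|A|+|B|+|C|-N-N/q-t)\ge t\eta N/2\ge\eta N^2/(30P).
\]
By admissibility, a solution that is not coprime has all its entries divisible by a prime $r\mid n$ with $r\nmid M$. Such a prime exceeds $P$ and accounts for at most $(N/r)^2$ solutions. By Chebyshev's estimate, the sum of $r^{-2}$ over primes $r>P$ is $O(1/(P\log P))$, which is at most $\eta/(60P)$ for large $P$.
\end{proof}

\section{Coprime-sum-free sets}

We first deal with all primes other than $3$ and $5$.

\begin{proposition}\label{prop:trio}
Let $n$ be odd and sufficiently large. Suppose that $A,B,C\subset\Zmod n$ lie in an admissible triple of classes modulo $\gcd(n,15)$, with densities each greater than $1/14$ and summing to more than $7/5$. Then $A\times B\times C$ contains at least $\kappa_0n^2$ coprime solutions, where $\kappa_0>0$ is absolute.
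\end{proposition}

\begin{proof}
Let $P$ be as in Lemma~\ref{lem:count} for $\eta=1/15$. Go through the primes $7\le p\le P$ dividing $n$ in increasing order. At each one, split the three current classes according to the residue modulo $p$, and apply Lemma~\ref{lem:step}(2) to the resulting densities with $h=\beta=1$, $s=7/5$, and $\tau=T(p)$. The condition on the means holds by \eqref{eq:T}, and
\[
p+2+(2p-2)T(p)<p+8/3<7p/5.
\]
We obtain an admissible triple of subclasses in which the densities exceed $T(p)$ and sum to more than $7/5$. At the end all three densities exceed $T(P)\ge1/(10P)$, and Lemma~\ref{lem:count} applies because $q\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
If $3\nmid n$, let $A=C=X$. If $3\mid n$, let $A$ and $C$ be the parts of $X$ in the classes $1$ and $0$ modulo $3$. Let $\bar a$ and $\bar c$ be their densities in their classes modulo $\gcd(n,3)$, so that
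\[
2\bar a+\bar c\ge7/5+3\eps.
\]
Both $(A,A,A)$ and $(A,-A,C)$ are triples of subsets of $X$ lying in admissible triples of classes. We use the first if $\bar a>3/5$. Otherwise we use the second, and then $\bar a,\bar c>1/5$. If $5\nmid n$, Proposition~\ref{prop:trio} completes the proof.

Assume $5\mid n$. Let $a_i$ and $c_i$ be the densities of $A$ and $C$ in the subclasses with residue $i$ modulo $5$, noting that $c_i=c_{-i}$. Put $s=7/5$ and $\tau=1/14$. By Proposition~\ref{prop:trio}, we may assume that there is no nontrivial $(s,\tau)$-good triple.

\emph{Case 1: $\bar a>3/5$.}
Let $\nu(t)$ be the number of $i$ with $a_i>t$, so that $\nu(3/5)\ge1$. Lemma~\ref{lem:CD} gives $3\nu(7/15)\le7$ and $2\nu(3/5)+\nu(1/5)\le7$. In particular $\nu(3/5)\le\nu(7/15)\le2$. If $\nu(3/5)=2$ then $\nu(1/5)\le3$, so $5\bar a\le2+7/15+2/5<3$. If $\nu(3/5)=1$ then $5\bar a\le1+3/5+3\cdot7/15=3$. Both are contradictions.

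\emph{Case 2: $\bar a\le3/5$.}
The three functions are now $a_i$, $b_i=a_{-i}$, and $c_i$. Lemma~\ref{lem:step}(1), with $h=1$, provides a good triple, which must be $(0,0,0)$. Thus $c_0>\tau$ and $2a_0+c_0>s$. Put $\mu_j=\max(a_j,a_{-j})$ for $j=1,2$. Multiplying the labels by $2$ if necessary, assume $\mu_1\ge\mu_2$. We have
\begin{equation}\label{eq:Sigma}
7+15\eps\le\Sigma:=2a_0+c_0+2(a_1+a_4+c_2)+2(a_2+a_3+c_1).
\end{equation}

We claim that $\mu_1\le\tau$. Suppose not. The triples $(i,-i,0)$ show that $2\mu_1+c_0\le s$, so $a_0>\mu_1$. The triples $(i,0,-i)$ show that $a_0+\mu_j+c_j\le s$ whenever $\mu_j,c_j>\tau$. It follows that $2\mu_2+c_2\le s$: this is clear from the last inequality if $\mu_2,c_2>\tau$, and otherwise the left side is at most $1+2\tau$ or $2\mu_1+c_0$. There are four possibilities.
\begin{enumerate}[(a)]
\item If $c_1>\tau$, then
\[
\Sigma\le(2\mu_1+c_0)+2(a_0+\mu_1+c_1)+2(2\mu_2+c_2)\le5s.
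\]
\item If $c_1\le\tau$ and $\mu_2,c_2>\tau$, then
\[
\Sigma\le(2\mu_1+c_0)+2(a_0+\mu_2+c_2)+2(\mu_1+\mu_2+c_1)\le5s.
\]
\item If $c_1,c_2\le\tau$, then $c_0>1-4\tau$ because $\bar c>1/5$. Hence
\[
\Sigma\le2+c_0+8\mu_1+4\tau\le2+4s-3c_0+4\tau<6.
\]
\item If $c_1,\mu_2\le\tau<c_2$, then $\Sigma\le2+c_0+2E+6\tau$, where $E=a_1+a_4+c_2$. Since $(1,1,3)$ is not good, either $E\le s$ or $E\le\mu_1+\tau+1$. Accordingly $\Sigma\le3+2s+6\tau<7$ or $\Sigma\le4+s+8\tau<7$.
\end{enumerate}
Each contradicts \eqref{eq:Sigma}, so the claim holds.

By \eqref{eq:Sigma} and $c_0\le1$,
\[
2(1-a_0)+2(1-c_1)+2(1-c_2)+15\eps\le4\mu_1+4\mu_2.
\]
So there is $i\ne0$ such that $\xi=a_i$ satisfies
\[
(1-a_0)+(1-c_i)\le4\xi,\qquad\eps\le\xi\le1/14.
\]
We count solutions directly in the subclasses labelled $(i,0,-i)$, each of which has $N\ge n/15$ elements. For $x$ in the first subclass let $\psi(x)=\prod(1-1/r)$, the product being over primes $r\ge7$ dividing $\gcd(x,n)$. At least $\psi(x)N$ elements $y$ of the second subclass make $(x,y,-x-y)$ a coprime solution. All but at most $4\xi N$ of them satisfy $y\in-A$ and $-x-y\in C$.

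Since $(1-1/r)^{-4}\le1+6/r$ for $r\ge7$, the mean of $\psi^{-4}$ over the first subclass is at most
\[
\prod_{r\ge7\text{ prime}}(1+6/r^2)\le e^{6T(5)}<2.
\]
Hence $\psi(x)<5\xi$ for a proportion at most $2(5\xi)^4<\xi/2$ of that subclass. At least $\xi N/2$ elements of $A$ therefore lie in at least $\xi N$ coprime solutions each. This gives at least $\eps^2n^2/450$ coprime solutions in $X^3$.
\end{proof}

\section{Coprime-cube-free sets}

For a prime $p\ge5$ put
\[
g_p=\prod_{r<p,\ r\text{ prime}}\Bigl(1-\frac1r\Bigr),\qquad h_p=1-g_p.
\]
Thus $h_5=2/3$, $h_7=11/15$, $h_{11}=27/35$, and $h_p$ increases with $p$. The following proposition says that the threshold $7/15$ drops to $1/3$ for sets that are suitably spread out. By the \emph{$x$-smooth part} of an integer we mean its largest divisor with no prime factor exceeding $x$.

\begin{proposition}\label{prop:spread}
For every $\eps>0$ there are $P$ and $\kappa>0$ with the following property. Let $m$ be prime to $6$, let $M$ be its $P$-smooth part, and assume that $m/M$ is sufficiently large in terms of $\eps$. Let $Y\subset\Zmod m$ be symmetric, of density $\alpha\ge1/3+\eps$. Suppose that, for every prime $p\mid M$, the density of $Y$ is at most $h_p$ in each class modulo $M$ that is nonzero modulo the $p$-smooth part of $M$. Then $Y^3$ contains at least $\kappa(m/M)^2$ coprime solutions.
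\end{proposition}

\begin{proof}
Assume $\eps\le1/2$, put $s=1+2\eps$, and take $P\ge\max(7,1/\eps)$ as in Lemma~\ref{lem:count} for $\eta=\eps$. Every prime factor $q$ of $m/M$ satisfies $1/q<\eps$. So it suffices to find an admissible triple of classes modulo $M$ in which the densities of $Y$ are at least $1/(10P)$ and have sum greater than $s$. This is trivial if $M=1$.

Write $M=p_1\cdots p_k$ with primes $p_1\le\dots\le p_k$, and put
\[
D_i=p_1\cdots p_i,\qquad\beta=h_{p_1},\qquad\tau_p=\beta T(p).
\]
By hypothesis, $Y$ has density at most $h_{p_i}$ in every nonzero class modulo $D_i$, and at most $\beta$ if the class is nonzero modulo $p_1$.

We record some inequalities for primes $p\ge p_1$. The quantity $(p+1)g_p$ increases with $p$, since $(p+3)(1-1/p)\ge p+1$, and $12g_{11}>8/3$. Hence \eqref{eq:T} gives
\begin{equation}\label{eq:large-p}
1+(p+1)h_p+(2p-2)\tau_p\le p\qquad(p\ge11).
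\end{equation}
If $p=7$ then $\tau_7<\frac{11}{15}\cdot\frac1{24}<\frac1{30}$, so $9h_7+12\tau_7<7$. If $p=5$ then $6h_5+9\tau_5<5$. Thus, with $h=h_p$ and $\tau=\tau_p$, the condition involving $ps$ holds in part (1) of Lemma~\ref{lem:step} for all $p$, and in part (2) for $p\ge7$.

For $i=1,\dots,k$ we now construct an admissible triple of classes modulo $D_i$ such that
\begin{enumerate}[(i)]
\item the densities of $Y$ in these classes exceed $\tau_{p_i}$ and have sum greater than $s$;
\item if $p_i=5$ and one class is zero, then the other two densities are at least $1/6$.
\end{enumerate}
The case $i=k$ is what we want, because $\tau_{p_k}\ge\frac23T(P)\ge1/(10P)$. If one class is zero then the other two are opposite, so they have equal densities. In particular (ii) follows from (i) whenever the density in the zero class is at most $2/3$.

\emph{The first step.}
Let $p=p_1$, and let $y_j$ be the density of $Y$ in the class $j$ modulo $p$. If $y_0\ge\alpha$, choose $j\ne0$ with
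\[
y_j\ge\frac{p\alpha-y_0}{p-1}\ge\frac{p/3-1}{p-1}\ge\frac16.
\]
Then $2y_j+y_0\ge3\alpha>s$, and we take $(j,-j,0)$. If $y_0<\alpha$, then every $y_j$ is at most $h_p$. In this case Lemma~\ref{lem:step}(1), with $\max(s,3y_0)$ in place of $s$, gives a suitable triple, which cannot be $(0,0,0)$.

\emph{The later steps.}
Let $i>1$, and write $p=p_i$, $D=D_{i-1}$, $h=h_p$, $\tau=\tau_p$. Split each current class into $p$ classes modulo $Dp$. Label these by $\Zmod p$ so that labels with sum zero correspond to subclasses with sum zero. If $p\nmid D$ we use the residues modulo $p$ as labels. Let $a_j,b_j,c_j$ be the densities of $Y$ in the subclasses.

If one current class is zero, we take it to be the third, and choose the labels so that $b_j=a_{-j}$, $c_j=c_{-j}$, and $c_0$ belongs to the zero subclass. All the densities are at most $h$, except possibly this $c_0$. By admissibility, at least two of the current classes are nonzero modulo $p_1$, so two of the functions are bounded by $\beta$.

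Suppose first that all the densities are at most $h$. If $p\mid D$ then $p=p_{i-1}$, admissibility is automatic, and we apply Lemma~\ref{lem:step}(1). If $p\nmid D$ then $p\ge7$ and $\tau_{p_{i-1}}\ge\tau+\beta/(p(p-2))$ by \eqref{eq:T}, so we apply Lemma~\ref{lem:step}(2).

It remains to treat the case in which the third class is zero and $c_0>h$. If $p\mid D$, choose $j$ with $a_j\ge\bar a$ and take $(j,-j,0)$. None of the three densities decreases, so (i) and (ii) persist.

Now assume $p\nmid D$. Choose $j\ne0$ so that $\mu=a_j$ is maximal. We claim that $\mu>\tau$. If $p=7$ then $p_{i-1}=5$, so (ii) gives $\mu\ge(7/6-2/3)/6=1/12>\tau$. If $p\ge11$ and $\mu\le\tau$, then \eqref{eq:large-p} gives
\[
p(2\bar a+\bar c)\le2h+2(p-1)\tau+1+(p-1)h\le p,
\]
contrary to (i). This proves the claim.

If $2\mu+c_0>s$, we take $(j,-j,0)$. Otherwise $2\mu+h<2\mu+c_0\le s$, and
\[
ps<p(2\bar a+\bar c)\le(2\mu+c_0)+(p-3)(2\mu+h)+2(a_0+\mu+c_j).
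\]
It follows that $a_0+\mu+c_j>s>2\mu+h$. As $a_0,c_j\le h$, both $a_0$ and $c_j$ exceed $\mu$. So we may take $(j,0,-j)$, whose densities are $\mu,a_0,c_j$. This completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Suppose that the theorem fails. Then there are $\delta>0$, a sequence $n\to\infty$, and symmetric sets $X$ whose complements $K=\{1,\dots,n-1\}\sm X$ satisfy $|K|\le(1/3-2\delta)n$, such that only $o(n^3)$ triples have $\gcd(x,y,z)=1$ and $\cube(x,y,z)\subset X$. All asymptotic notation refers to this sequence. Let $P$ be given by Proposition~\ref{prop:spread} for $\eps=\delta$.

\emph{Step 1: Choosing a modulus.}
Write $K(m)=|K\cap[1,m]|$. By symmetry, $K(v)+K(n-v)\le|K|+1$ for $0<v<n$. Hence at least one $m\in\{v,n-v\}$ satisfies
\[
K(m)\le(1/3-\delta)m-\delta n/2+1/2.
\]
Divide $\{1,\dots,n-1\}$ into $O(1/\delta)$ intervals of length at most $\delta n/4$. On each interval define either $m(v)=v$ throughout or $m(v)=n-v$ throughout, using a choice that works for its first point. For large $n$ we then have
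\[
K(m(v))\le(1/3-\delta)m(v)-\delta n/5\qquad(0<v<n).
\]
In particular $m(v)\ge\delta n/2$. Note that $m(v)\in X$ if and only if $v\in X$.

For $m=m(v)$ let
\[
Y_m=\{y\in\{1,\dots,m-1\}:y\in X,\ m-y\in X\},
\]
regarded as a symmetric subset of $\Zmod m$. Then
\begin{equation}\label{eq:Ym}
|Y_m|\ge m-1-2K(m)\ge(1/3+2\delta)m.
\end{equation}
A coprime solution $(y_1,y_2,y_3)\in Y_m^3$ has integer sum $m$ or $2m$, and $y\mapsto m-y$ interchanges the two kinds. If the sum is $m$ and $m\in X$, then $\gcd(y_1,y_2,y_3)=1$ and
\begin{equation}\label{eq:cube}
\cube(y_1,y_2,y_3)=\{y_1,y_2,y_3,m-y_1,m-y_2,m-y_3,m\}\subset X.
\end{equation}

\emph{Step 2: Setting up an induction.}
Let $V$ be the set of $v$ with $m(v)$ prime to $6$, so that $|V|=(1/3+o(1))n$. We will show that $|X\cap V|=o(n)$. This gives $|K|\ge(1/3-o(1))n$, the desired contradiction.

The \emph{type} of $v\in V$ is the vector $e=(e_r)$, indexed by the primes $5\le r\le P$, in which $e_r$ is the exponent of $r$ in $m(v)$. Let $V_e$ be the set of elements of type $e$. Order the types lexicographically, so that $e'<e$ if $e'_r<e_r$ at the least prime $r$ where they differ. This is a well-ordering, and it does not depend on $n$.

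For every $k$, only $O_P(n/5^k)$ elements have a type with some entry at least $k$. Consequently, if $|X\cap V_e|=o(n)$ for each $e$ in a fixed set of types, finite or not, then $X$ meets the union of these sets $V_e$ in $o(n)$ elements. It therefore suffices to fix $e$, to assume that $X$ contains only $o(n)$ elements of type less than $e$, and to prove that $|X\cap V_e|=o(n)$.

\emph{Step 3: The inductive step.}
Put $M=\prod r^{e_r}$. Let $v\in X\cap V_e$ and $m=m(v)$, so that $M$ is the $P$-smooth part of $m$. Let $p\mid M$ be prime, let $M'$ be the $p$-smooth part of $M$, and let $z$ be a class modulo $M$ that is nonzero modulo $M'$. We claim that $Y_m$ has density at most $h_p+o(1)$ in $z$, uniformly in $v$.

The densities in $z$ and $-z$ are equal, and $z\not\equiv-z\pmod{M'}$ because $M'$ is odd. We may therefore assume that $z\not\equiv n\pmod{M'}$. Let $y$ run through the integers in the class $z$ that lie in $[1,m]$ and in one of the intervals from Step~1. Then $m(y)$ runs through the integers of an interval that lie in a class $z'\in\{z,n-z\}$, and $z'$ is nonzero modulo $M'$.

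Let $r_0\le p$ be the least prime such that $z'$ is not divisible by $r_0^{e_{r_0}}$. Suppose that $m(y)$ is prime to $6$ and is not divisible by $r^{e_r+1}$ for any prime $5\le r<r_0$. Then $y\in V$, and its type agrees with $e$ below $r_0$ and is smaller at $r_0$. By the Chinese remainder theorem, these conditions hold for a proportion $g_{r_0}\ge g_p$ of our values of $y$, up to a bounded error in the count.

Summing over the intervals, at least $g_pm/M-O(1)$ members of the class $z$ in $[1,m]$ have type less than $e$. All but $o(n)$ of them lie outside $X$, and hence outside $Y_m$. Since $m\ge\delta n/2$, the claim follows.

By the claim and \eqref{eq:Ym}, deleting $o(n)$ elements symmetrically from $Y_m$ leaves a set satisfying the hypotheses of Proposition~\ref{prop:spread} with $\eps=\delta$. Thus $Y_m^3$ contains at least $\kappa(\delta n/2M)^2$ coprime solutions. By \eqref{eq:cube}, half of them are triples with sum $m$, greatest common divisor $1$, and cube contained in $X$. Each $m$ arises from at most two values of $v$, and there are only $o(n^3)$ such triples in all. Hence $|X\cap V_e|=o(n)$, as required.
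\end{proof}

\section{Limits}

We can now state the full answer to Problem 20.17. The four limsups and the liminf of $\gamma(S_n)/n$ for even $n$ are quoted from \cite[Theorem~1.1]{EM}; two of these go back to \cite{BP}. The other three values are Theorem~\ref{thm:main}.

\begin{theorem}
We have
\begin{align*}
&\limsup_{n~\textup{even}}\gamma(S_n)/n=1/4, &&\limsup_{n~\textup{even}}\gamma(A_n)/n=1/4,\\
&\limsup_{n~\textup{odd}}\gamma(S_n)/n=1/2, &&\limsup_{n~\textup{odd}}\gamma(A_n)/n=1/3,\\
&\liminf_{n~\textup{even}}\gamma(S_n)/n=1/6, &&\liminf_{n~\textup{even}}\gamma(A_n)/n=1/6,\\
&\liminf_{n~\textup{odd}}\gamma(S_n)/n=1/6, &&\liminf_{n~\textup{odd}}\gamma(A_n)/n=4/15.
\end{align*}
\end{theorem}

\begin{proof}[Proof of the three new values]
Let $X$ be the set given by Proposition~\ref{prop:reduction}.

\emph{Case $G=A_n$ with $n$ odd.}
Regard $X$ as a subset of $\Zmod n$. By symmetry, half of the coprime solutions in $X^3$ have integer sum $n$. These are coprime $3$-compositions with all nonempty proper subsums in $X$, so there are $o(n^2)$ of them. Theorem~\ref{thm:sum} gives $|X|\le(7/15+o(1))n$, and therefore
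\[
\gamma(A_n)\ge(n-1-|X|)/2\ge(4/15-o(1))n.
\]
By Proposition~\ref{prop:upper1}, this bound is attained along the odd multiples of $15$.

\emph{Cases $G=A_n$ with $n$ even and $G=S_n$ with $n$ odd.}
If $\gcd(x,y,z)=1$ and $\cube(x,y,z)\subset X$, then $(x,y,z,n-x-y-z)$ is a coprime $4$-composition, and by symmetry all its nonempty proper subsums lie in $X$. Hence there are $o(n^3)$ such triples. Theorem~\ref{thm:cube} gives $|X|\le(2/3+o(1))n$, and therefore
\[
\gamma(G)\ge(1/6-o(1))n.
\]
For $A_n$ this bound is attained along the multiples of $6$, by Proposition~\ref{prop:upper1}. For $S_n$ it is attained along the products of the first $j$ odd primes, by Proposition~\ref{prop:upper2}, since $\phi(n)/n\to0$ along that sequence.
\end{proof}

\end{document}
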